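# Theory for the Largest Hippocampal Long-Term Potentiation Attainable by Time-Structured Stimuli

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the largest long-term potentiation (LTP) that any stimulus of given mean frequency can induce in a calcium-based model of a hippocampal synapse. The plasticity rule may include depression, saturation, and feedback of the efficacy on calcium entry. Every spike train is shown to act as a succession of regular trains. The maximum is therefore fixed by the response to regular stimuli alone, and optimal trains can be constructed. For the rule of Tatsuno and Aizawa, we prove that nonstationary chaotic stimuli, the best of those they simulated, fall strictly short of this maximum in the limit of long trains and slow plasticity.

## 1. Introduction

A basic question about memory is which patterns of activity change a synapse most effectively. Tsukada et al. found that trains of equal spike number and mean frequency produce different amounts of LTP in area CA1 [1]. Tatsuno and Aizawa (TA) reproduced this effect with a calcium model [2]. Among the regular, Markov, and chaotic stimuli that they simulated at 2 Hz, nonstationary chaos gave the largest mean LTP, and Matsuda et al. later observed an advantage of chaotic stimuli experimentally [3]. Migliore and Lansky studied fluctuating intervals [4], and Kumar and Mehta found a preferred frequency for LTP [5]. Graupner and Brunel analyzed periodic and Poisson firing [6], Hata et al. derived approximations for Poisson and gamma inputs [7], and Gastaldi et al. numerically optimized periodic protocols in a consolidation model [8]. Each of these studies compares members of a chosen family of stimuli. To our knowledge, the maximum over all spike trains has not been determined.

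The aim of this letter is to find that maximum. We assign to each spike an *effective interval*, the period of the regular train that would produce the same calcium level just before the spike. Up to terms that cancel between successive spikes, both the elapsed time and the synaptic change are sums of the corresponding quantities for these regular trains. This reduces the optimization to a scalar problem, which we solve explicitly in several regimes. It also shows when chaos is optimal and when it is not.

The cancellation is related to the level-crossing balance of queueing theory [9] and to the coboundaries of ergodic optimization [10]. Averaging of slowly controlled systems is classical [11], and the averaged system is identified explicitly here. Wang et al. used a related idea, an optimal input level for successive kicks, to maximize neuronal firing [12].

## 2. Model

A stimulus consists of spikes at $0=t_0<\dots<t_{N-1}$ and ends at $t_N=T$. Its intervals $\tau_k=t_{k+1}-t_k$ are arbitrary numbers in $[a,b]$, where $a>0$, and its mean interval is $m=T/N$. Let $E$ be the synaptic efficacy and $S$ the calcium concentration, with $S(0)=0$ and $E_k=E(t_k)$. They obey

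$$S(t_k+r)=\bigl[S(t_k)+K(E_k,r)\bigr]e^{-r/\beta}\quad(0<r\le\tau_k),\qquad \frac{dE}{dt}=\varepsilon\,G(E,S). \tag{2.1}$$

Here $K$ describes the calcium entry caused by one spike. Entry is complete before the next spike, so $K(E,r)=J(E)$ for $r\ge a$. Instantaneous entry is the case $K\equiv J$.

We assume only that $G$ and $K$ are bounded and measurable, with bounded continuous derivatives in $E$ and $S$. They may be modified outside the bounded range that the variables visit. We put $\Lambda=\varepsilon N$. The constants $c$, $C$, and those in $O(\cdot)$ depend on the model and on an upper bound for $\Lambda$, but never on the train.

The TA rule has $a=100$ ms, $b=900$ ms, $\beta=200$ ms, $E_0=15$ mV, and $\varepsilon=1.5\times10^{-4}$. With $h(x)=1/(1+e^{-x})$, it reads

$$K(E,r)=0.15\int_0^{\min(r,a)}\bigl(Ee^{-v/10}-10\bigr)_+\,e^{v/\beta}\,dv, \tag{2.2}$$

$$G=\bigl(1-e^{-0.01(S-8)^2}\bigr)\;h\bigl(\tfrac14(20-E)(S-4.5)\bigr)\;\bigl[h(S-8)-\tfrac14e^{-5(S-1)^2}\bigr]. \tag{2.3}$$

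We have replaced their 1 ms steps by continuous time. We also omit their small voltage noise, the overlap of successive postsynaptic potentials (of relative size $e^{-10}$), and the change of $E$ during a single calcium entry. Their measure of LTP is a smooth, strictly increasing function $f(E_N)$.

We call a rule *separable* if $G=\gamma(E)\Omega(S)$ with $\gamma>0$, and $K$ does not depend on $E$. Then $\int_{E_0}^{E_N}dE/\gamma=\varepsilon L$, where

$$L=\int_0^T\Omega(S)\,dt .$$

Maximizing LTP thus means maximizing $L$. The statements about $L$ below hold for all $\varepsilon$ and $N$, with constants independent of both.

## 3. Time Structure of the Input Stimuli

Consider first a regular train of period $s$, with $E$ held fixed. In the steady state the calcium level just before a spike is $J(E)y(s)$, where $y(s)=1/(e^{s/\beta}-1)$. The synaptic change per spike is $\varepsilon g(E,s)$, where

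$$g(E,s)=\int_0^sG\bigl(E,[J(E)y(s)+K(E,r)]e^{-r/\beta}\bigr)\,dr. \tag{3.1}$$

We call $g$ the *regular response*. It is Lipschitz in both arguments and continuously differentiable in $E$. For a separable rule, $g=\gamma(E)g_0(s)$. A hat will denote the concave envelope in $s$ on $[a,b]$. The *chord* of a response is the line through its values at $s=a$ and $s=b$.

For an arbitrary train, set

$$y_0=y(\tau_0),\qquad y_{k+1}=(1+y_k)e^{-\tau_k/\beta}.$$

The increasing map $x\mapsto(1+x)e^{-s/\beta}$ fixes $y(s)$, so all $y_k$ lie in $[y(b),y(a)]$. The **effective interval** $s_k\in[a,b]$ is defined by $y(s_k)=y_k$. It depends only on the train and on $\beta$.

**Lemma 1.** *Let $q=e^{-a/\beta}$. Every train satisfies*

$$\tau_k=s_k+\int_{s_k}^{s_{k+1}}[1+y(s)]\,ds, \tag{3.2}$$

$$s_{k+1}=(1-\theta_k)s_k+\theta_k\tau_k,\qquad 1-q\le\theta_k\le1-e^{-b/\beta}, \tag{3.3}$$

$$\sum_{k<N}s_k=T+O(1),\qquad \sum_{k<N}|s_k-\tau_k|\le\frac1{1-q}\sum_{k<N-1}|\tau_{k+1}-\tau_k|. \tag{3.4}$$

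*Proof.* Since $1+y_k=y_ke^{s_k/\beta}$, we have $\tau_k-s_k=\beta\ln(y_k/y_{k+1})$. The relation $-\beta y'/y=1+y$ gives (3.2), and the mean value theorem gives (3.3). The integrals in (3.2) telescope, which proves the first part of (3.4). For the second part, use $s_0=\tau_0$ and sum the inequality

$$|s_{k+1}-\tau_{k+1}|\le q|s_k-\tau_k|+|\tau_{k+1}-\tau_k|. \qquad\square$$

A *schedule* is a measurable function $\sigma:[0,\Lambda]\to[a,b]$. It represents regular stimulation whose period changes slowly. Let $\mathcal E[\sigma]$ be the value at $z=\Lambda$ of the solution of

$$\frac{dE}{dz}=g(E,\sigma(z)),\qquad E(0)=E_0. \tag{3.5}$$

Gronwall's inequality gives

$$|\mathcal E[\sigma]-\mathcal E[\tilde\sigma]|\le C\int_0^\Lambda|\sigma-\tilde\sigma|\,dz. \tag{3.6}$$

**Lemma 2.** *For every train, the schedule $s(z)=s_{\lfloor z/\varepsilon\rfloor}$ satisfies $E_N=\mathcal E[s]+O(\varepsilon)$. For a separable rule,*

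$$L=\sum_{k<N}g_0(s_k)+O(1). \tag{3.7}$$

*Proof.* Put $d_k=S(t_k)-J(E_k)y_k$. By (2.1),

$$d_{k+1}=d_ke^{-\tau_k/\beta}+[J(E_k)-J(E_{k+1})]\,y_{k+1}.$$

Hence $|d_k|\le C(q^k+\varepsilon)$, and

$$E_{k+1}-E_k=\varepsilon\int_0^{\tau_k}G\bigl(E_k,[J(E_k)y_k+K(E_k,r)]e^{-r/\beta}\bigr)dr+O(\varepsilon q^k+\varepsilon^2).$$

Split the integral at $r=s_k$, whether $s_k$ is smaller or larger than $\tau_k$. The first part equals $g(E_k,s_k)$. In the second part $r\ge a$, so $K=J$. The substitution $x=(1+y_k)e^{-r/\beta}$ then shows that the whole integral is exactly

$$g(E_k,s_k)+H(E_k,y_k)-H(E_k,y_{k+1}),\qquad H(E,y)=\beta\int_{y(b)}^{y}G(E,J(E)x)\,\frac{dx}{x}. \tag{3.8}$$

The function $H$ is bounded and Lipschitz in $E$. Therefore $Z_k=E_k+\varepsilon H(E_k,y_k)$ obeys

$$Z_{k+1}=Z_k+\varepsilon g(Z_k,s_k)+O(\varepsilon q^k+\varepsilon^2).$$

This is the Euler scheme for (3.5), with errors whose sum is $O(\varepsilon)$. The discrete Gronwall inequality proves the first claim.

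For a separable rule, $d_k=O(q^k)$. Apply (3.8) with $\Omega$ in place of $G$. The terms in $H$ telescope and leave (3.7). $\square$

The Markov stimuli of TA use intervals of 100, 500, and 900 ms. Their chaotic stimuli come from the modified Bernoulli map

$$x_{k+1}=\begin{cases}x_k+2^{B-1}x_k^B,&x_k\le1/2,\\ x_k-2^{B-1}(1-x_k)^B,&x_k>1/2,\end{cases}$$

with $\tau_k=100j$ ms when $x_k$ lies in the $j$th ninth of $[0,1]$. We drop their regularizing constant $10^{-13}$ and let $x_0$ have any probability density. Two theorems of Thaler [13] apply to this map. They are stated in §2.4 of ref. 14; see also ref. 15.

- **(F1)** For $B\ge2$, the fraction of the first $N$ iterates in $[1/9,8/9]$ tends to zero almost surely.
- **(F2)** For $B>2$, the fraction in $[0,1/9)$ converges in law to $\xi=X_1/(X_1+X_2)$, where the $X_i$ are independent, identically distributed, one-sided stable variables of index $1/(B-1)$. This is Lamperti's law. It has a density on $(0,1)$, mean $1/2$, and variance $(B-2)/[4(B-1)]$.

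## 4. Analytical Results

We begin with the maximum and its construction from regular stimuli. Define

$$E^*(m)=\sup\Bigl\{\mathcal E[\sigma]:\ \int_0^\Lambda\sigma\,dz=m\Lambda\Bigr\}. \tag{4.1}$$

A *two-block train* consists of two regular trains in succession, with at most one adjusting interval between them.

**Theorem 1.** *For every rule and every $m\in[a,b]$, the maximum over all trains with $N$ spikes and mean interval $m$ satisfies*

$$E^*(m)-C\sqrt\varepsilon\ \le\ \max E_N\ \le\ E^*(m)+C\varepsilon. \tag{4.2}$$

*If a schedule of total variation $\mathcal V$ attains (4.1), the lower error is at most $C\varepsilon(1+\mathcal V)$. For a separable rule,*

$$\max L=N\hat g_0(m)+O(1), \tag{4.3}$$

*and a two-block train attains this value up to $O(1)$.*

*Proof.* The integral of a schedule can be changed to any other admissible value by taking a convex combination with the constant $a$ or $b$. The $L^1$ change equals the change of the integral. By (3.6), $E^*$ is therefore Lipschitz. By (3.4), the effective schedule of any train has integral $m\Lambda+O(\varepsilon)$. Correcting it and applying Lemma 2 gives the upper bound.

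Conversely, let $\sigma$ have mean $m$ and total variation $\mathcal V$. Take $\tau_k$ to be its average over $[\varepsilon k,\varepsilon(k+1)]$. This train has mean interval exactly $m$, and (3.4) gives $\int|s-\sigma|\,dz\le C\varepsilon\mathcal V$. Hence

$$|E_N-\mathcal E[\sigma]|\le C\varepsilon(1+\mathcal V).$$

For a general schedule, divide $[0,\Lambda]$ into $n$ equal windows and rearrange $\sigma$ increasingly within each. The mean is preserved, and the variation becomes at most $2n(b-a)$. On each window the integral of $g(E,\sigma)$ at fixed $E$ is unchanged. The local error is thus $O(n^{-2})$, and $\mathcal E$ changes by $O(1/n)$. Choosing $n=\lceil\varepsilon^{-1/2}\rceil$ gives the lower bound.

For a separable rule, (3.7), Jensen's inequality, and (3.4) give $L\le N\hat g_0(m)+O(1)$. The point $(m,\hat g_0(m))$ is a convex combination of two points of the graph of $g_0$. Use the corresponding two periods in these proportions, and average as above. By (3.4) and (3.7), the resulting two-block train has $L=N\hat g_0(m)+O(1)$. $\square$

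When the rule is not separable, the order of the frequencies matters. Write $g_a(E)=g(E,a)$, $g_b(E)=g(E,b)$, and

$$W=g_a'g_b-g_ag_b'.$$

For measurable $u:[0,\Lambda]\to[0,1]$, let $Y(u)$ be the final value of

$$E'=ug_a(E)+(1-u)g_b(E),\qquad E(0)=E_0,$$

and put $U(z)=\int_0^zu$. Integration by parts and Gronwall's inequality give $|Y(u)-Y(\tilde u)|\le C\sup|U-\tilde U|$. The functions $U$ form a compact set in the supremum norm. Hence $Y$ has a maximizer for each prescribed value of $U(\Lambda)$.

We shall use the following condition, which says that the ratio of the two extreme responses varies with the efficacy.

> **(R)** $\ g_a(E)g_b(E_0)\ne g_b(E)g_a(E_0)$ for all $E\ne E_0$ sufficiently near $E_0$.

It holds, for example, if $W(E_0)\neq0$. Under (R), the equation $u_*g_a(E_0)+(1-u_*)g_b(E_0)=0$ has at most one solution $u_*$.

**Lemma 3.** *Let $u$ maximize $Y$ for a given $U(\Lambda)$.*

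*(a) If $W>0$ everywhere, $u$ is first $0$ and then $1$. If $W<0$ everywhere, the order is reversed.*

*(b) Under (R), $u$ is constant on some initial interval, with value $0$, $1$, or $u_*$.*

*Proof.* We use Pontryagin's switching function. Along the solution, set

$$p(z)=\exp\int_z^\Lambda[ug_a'+(1-u)g_b']\,dz',\qquad \phi=p\,(g_a-g_b).$$

The derivative of $Y$ in the direction $\tilde u-u$ is $\int\phi\,(\tilde u-u)\,dz$. Thus $u$ also maximizes $\int\phi u\,dz$ under the constraints. It follows that, for some constant $\mu$, $u=1$ almost everywhere on $\{\phi>\mu\}$ and $u=0$ almost everywhere on $\{\phi<\mu\}$. Differentiation in $z$ gives

$$\phi'=pW,\qquad (pg_b)'=-upW. \tag{4.4}$$

The first equation proves (a).

Since $\phi'=0$ almost everywhere on $\{\phi=\mu\}$, (4.4) also shows that $pg_b+(\phi-\mu)_+$ is constant. If $\phi-\mu$ has no zero in some interval $(0,z_1)$, then $u$ is identically $0$ or $1$ there.

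Otherwise its zeros accumulate at $0$, and $\phi(0)=\mu$. At each zero, both $pg_b$ and $pg_a$ equal their initial values. By (R), $E=E_0$ at every sufficiently small zero. Fix such a zero $z_1>0$. On each component of $\{\phi\ne\mu\}\cap(0,z_1)$, $u$ is constant, so $E$ solves a scalar autonomous equation and is monotone. It equals $E_0$ at both ends and is therefore constant. Hence $E\equiv E_0$ on $[0,z_1]$, which forces $u=u_*$ there. $\square$

**Theorem 2.** *Let $a<m<b$.*

*(i) For every rule, $E^*(m)=E_0+\Lambda\hat g(E_0,m)+O(\Lambda^2)$. Two blocks attain this value to the same accuracy.*

*(ii) Suppose $g_a,g_b\ge0$ for all $E$; depression at intermediate frequencies is allowed. For $-1/(b-m)<\kappa<1/(m-a)$, let $E_\kappa$ solve*

$$E_\kappa'=F_\kappa(E_\kappa),\qquad E_\kappa(0)=E_0,\qquad F_\kappa(E)=\max_{a\le s\le b}\frac{g(E,s)}{1+\kappa(s-m)}.$$

*Then $E^*(m)=\inf_\kappa E_\kappa(\Lambda)$.*

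*(iii) Suppose that $g(E,\cdot)$ nowhere exceeds its chord, for all $E$. If $W>0$ everywhere, a block of period $b$ followed by a block of period $a$ is optimal. If $W<0$ everywhere, the opposite order is optimal. The fast block contains the fraction $(b-m)/(b-a)$ of the spikes.*

*Proof.* (i) Replacing $g(E,\sigma)$ by $g(E_0,\sigma)$ in (3.5) causes an error $O(\Lambda^2)$. Now argue as for (4.3).

(ii) Put $\ell_\kappa(s)=1+\kappa(s-m)$, which is positive on $[a,b]$. For a schedule of mean $m$, introduce the new time $d\zeta=\ell_\kappa(\sigma)\,dz$. Its total length is $\Lambda$, and $dE/d\zeta\le F_\kappa(E)$. Comparison gives $E^*(m)\le E_\kappa(\Lambda)$.

For the converse, assume first that $g_a,g_b\ge c>0$. Then $F_\kappa\ge c$, and $E_\kappa(\Lambda)\to\infty$ at both ends of the range of $\kappa$. Let $\kappa_0$ be a minimizer and $\bar E=E_{\kappa_0}(\Lambda)$. The function

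$$\Theta(\kappa)=\int_{E_0}^{\bar E}\frac{dE}{F_\kappa(E)}=\int_{E_0}^{\bar E}\ \min_{s:\,g(E,s)>0}\frac{\ell_\kappa(s)}{g(E,s)}\ dE$$

has its maximum $\Lambda$ at $\kappa_0$. For $\kappa$ near $\kappa_0$, $g$ is bounded away from zero at the minimizing periods. The integrand is thus a minimum of affine functions of $\kappa$ with bounded slopes $(s-m)/g$.

Let $s_-(E)$ and $s_+(E)$ be the smallest and largest minimizing periods at $\kappa_0$. They are semicontinuous and hence measurable. Among the minimizing periods, the slope equals $(s-m)/[F_{\kappa_0}\ell_{\kappa_0}(s)]$, which increases with $s$. The right and left derivatives of $\Theta$ at $\kappa_0$ therefore give

$$\int_{E_0}^{\bar E}\frac{s_--m}{g(E,s_-)}\,dE\ \le\ 0\ \le\ \int_{E_0}^{\bar E}\frac{s_+-m}{g(E,s_+)}\,dE.$$

Use $s_-$ below an intermediate efficacy and $s_+$ above it. By continuity, the switching point can be chosen so that the resulting period $\sigma(E)$ satisfies $\int(\sigma-m)\,dE/g=0$.

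With $dz=dE/g$, this defines a schedule of mean $m$ that reaches $\bar E$. Its length is

$$\int\frac{dE}{g}=\int\frac{\ell_{\kappa_0}(\sigma)}{g}\,dE=\Theta(\kappa_0)=\Lambda.$$

Thus $E^*(m)=\bar E$.

In general, apply this result to $g+\delta$ with $\delta>0$. That replacement changes $E^*$ by $O(\delta)$ and can only increase each $E_\kappa(\Lambda)$. Let $\delta\downarrow0$.

(iii) With $u=(b-\sigma)/(b-a)$, we have $g(E,\sigma)\le ug_a+(1-u)g_b$. Comparison gives $\mathcal E[\sigma]\le Y(u)$, with equality if $u$ takes only the values $0$ and $1$. Apply Lemma 3(a). $\square$

The schedule constructed in (ii) is a frequency sweep, whose period is adapted to the current efficacy.

We turn next to the order of a given set of intervals, which is what the Markov stimuli probe. Call $k$ an *interruption* if $(\tau_k,\tau_{k+1})$ is neither $(a,a)$ nor $(b,b)$, and let $n_*$ be the number of interruptions.

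**Theorem 3.** *Let the rule be separable.*

*(a) If $g_0$ is convex, then $L\le\sum_kg_0(\tau_k)+C$. Sorting the intervals attains this bound up to $O(1)$, and so is optimal among all their orderings to that accuracy.*

*(b) Suppose $g_0$ lies strictly below its chord on $(a,b)$, and the intervals belong to a fixed finite set. Then, with constants that may depend on this set,*

$$c\,n_*-C\ \le\ N\hat g_0(m)-L\ \le\ C(n_*+1). \tag{4.5}$$

*Proof.* (a) By (3.2), $\tau_k-s_{k+1}=\int_{s_k}^{s_{k+1}}y\,ds$. Since $g_0'$ is nondecreasing,

$$g_0(\tau_k)-g_0(s_{k+1})\ \ge\ g_0'(s_{k+1})\int_{s_k}^{s_{k+1}}y\,ds\ \ge\ \int_{s_k}^{s_{k+1}}g_0'\,y\,ds.$$

The right side telescopes, and (3.7) gives the bound. For sorted intervals, (3.4) gives $\sum|s_k-\tau_k|=O(1)$.

(b) Here $\hat g_0$ is the chord. With $\Delta=\hat g_0-g_0$, (3.4) and (3.7) show that the deficit is $\sum\Delta(s_k)+O(1)$. The upper bound follows from (3.4) and $\Delta(a)=\Delta(b)=0$.

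By (3.3), $s_{k+2}$ is a convex combination of $s_k$, $\tau_k$, and $\tau_{k+1}$, and the last two weights are bounded below. At an interruption, at least one of these two intervals exceeds $a$ and at least one is less than $b$. Thus $s_{k+2}$ lies in a fixed compact subset of $(a,b)$, where $\Delta\ge c$. $\square$

Part (a) is a counterpart of the known extremal properties of evenly mixed sequences [10,16]. Its hypothesis holds whenever entry is instantaneous and $\Omega$ is convex. Indeed, with $y=y(s)$,

$$g_0(s)=\beta\int_y^{1+y}\Omega(Jx)\frac{dx}{x},\qquad g_0'(s)=(1+y)\Omega(Jy)-y\,\Omega(J+Jy). \tag{4.6}$$

The derivative of the last expression with respect to $y$ is

$$[\Omega(Jy)+J\Omega'(Jy)-\Omega(J+Jy)]+Jy\,[\Omega'(Jy)-\Omega'(J+Jy)]\le0,$$

and $y$ decreases with $s$.

For the positive, independent, and negative Markov matrices of TA, the stationary probabilities of an interruption are $0.43$, $0.66$, and $0.92$. Under (b), all three stimuli therefore have a deficit proportional to $N$. These probabilities are ordered consistently with the simulated LTP, although (4.5) alone does not force that ranking.

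The last case is that of chaotic stimuli. The map at most doubles the distance from either endpoint, so an interval $a$ never directly follows $b$, or conversely. Each interruption thus involves an iterate in $[1/9,8/9]$. By (F1),

$$n_*=o(N)\quad\text{almost surely for }B\ge2. \tag{4.7}$$

**Theorem 4.** *Let the stimulus be chaotic with $B>2$.*

*(a) For a separable rule, $L/N$ converges in law to $\xi g_0(a)+(1-\xi)g_0(b)$. The deficit per spike, $\hat g_0(T/N)-L/N$, tends to zero if and only if $g_0$ nowhere exceeds its chord.*

*(b) For any rule satisfying (R), with $\Lambda$ fixed and $\varepsilon=\Lambda/N$,*

$$\lim_{\delta\downarrow0}\ \liminf_{N\to\infty}\ \Pr\bigl[E^*(T/N)-E_N>\delta\bigr]=1. \tag{4.8}$$

*(c) The TA rule (2.2)–(2.3), with $E_0=15$ mV, satisfies (R).*

*Proof.* (a) By (4.7) and (3.4), $\sum|s_k-\tau_k|=o(N)$. Equation (3.7) and (F2) then give the joint limit

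$$(T/N,\ L/N)\ \Rightarrow\ \xi\,(a,g_0(a))+(1-\xi)\,(b,g_0(b)).$$

This point lies on the chord, strictly between its ends. If $g_0$ nowhere exceeds the chord, $\hat g_0$ equals the chord. Otherwise concavity puts $\hat g_0$ strictly above it throughout $(a,b)$.

(b) Let $u_N(z)$ be $1$ when $\tau_{\lfloor z/\varepsilon\rfloor}=a$, and $0$ otherwise. Define

$$m(u)=b-(b-a)U(\Lambda)/\Lambda,\qquad D(u)=E^*(m(u))-Y(u).$$

By (4.7), (3.4), (3.6), and Lemma 2, $E^*(T/N)-E_N-D(u_N)\to0$ almost surely.

The function $D$ is continuous on the compact set of functions $U$. It is nonnegative, because any $U$ is a uniform limit of integrals of $\{0,1\}$-valued controls with the same $U(\Lambda)$. Consequently $D(u)=0$ implies that $u$ maximizes $Y$ for its value of $U(\Lambda)$.

Take any subsequential limit in law of $U_N$. By (F2), $U(z)/z$ has the law of $\xi$ for each $z>0$. This law has no atoms. Almost surely, therefore, $U(z)/z\notin\{0,1,u_*\}$ for all $z=\Lambda/j$, $j=1,2,\dots$. By Lemma 3(b), $u$ is almost surely not a maximizer, so $D(u)>0$.

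If (4.8) failed, there would be $\eta>0$, $\delta_i\to0$, and $N_i\to\infty$ with $\Pr[D(u_{N_i})\le\delta_i]\ge\eta$. By compactness and the portmanteau theorem, some limit law would have $\Pr[D=0]\ge\eta$. This is a contradiction.

(c) We first find the sign of $G$. On $0\le S\le1.5$, the convex function $S-8+5(S-1)^2$ is at most $-3$. Hence $h(S-8)<e^{S-8}<\frac14e^{-5(S-1)^2}$, and $G<0$. For $S\ge2$, we have $h(S-8)\ge(1+e^6)^{-1}>\frac14e^{-5}$. Hence $G>0$ there, except at $S=8$.

At $E=15$, calcium entry ends at $r_*=10\ln1.5$. With $J_1=7.5-15\ln1.5$, eq. (2.2) gives

$$1.41<J_1\le J\le J_1e^{r_*/\beta}<1.45.$$

On the regular orbit of period 900 ms, $0\le S\le J[1+y(900)]<1.5$. On that of period 100 ms,

$$S\ge J\,y(100)\,e^{-r_*/\beta}>1.41\times1.54\times0.97>2.$$

Therefore $g_a(15)>0>g_b(15)$.

Both $g_a$ and $g_b$ are real analytic on $10<E<10e^{10}$, as one sees by splitting (3.1) at $r=10\ln(E/10)$. As $E\downarrow10$, $K$ tends to zero, so

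$$g_a(E)g_b(15)-g_b(E)g_a(15)\ \to\ G(10,0)\,[a\,g_b(15)-b\,g_a(15)]\ne0.$$

This analytic function is not identically zero. Its zero at $E=15$ is therefore isolated, which is (R). $\square$

By Theorems 1 and 4, a long chaotic train is, with probability approaching one, beaten by a deterministic train with the same spike number and duration. The margin does not vanish in the limit.

The conclusion persists if only the ensemble mean of the interval is fixed, as in TA. By Theorem 1 and Jensen's inequality, the largest mean of $f(E_N)$ then converges to the concave envelope of $f\circ E^*$ at that mean interval. A random choice between two deterministic trains attains this limit. Under (R), eq. (4.8) keeps the chaotic mean strictly below it.

## 5. Discussion

We have shown that the regular response determines the largest LTP obtainable from any stimulus, and we have constructed stimuli that reach it asymptotically. This replaces a numerical ranking of three families by a bound over all spike trains.

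The results also explain the success of nonstationary chaos. Such a train spends almost all its time in long regular phases at the two extreme frequencies. For a separable rule whose response lies below its chord, this is optimal per spike, and two deterministic blocks do equally well.

Chaos can lose in two ways. It may use the wrong frequencies, as in Theorem 4(a), or use them in the wrong order, as in Theorem 4(b). The first loss can be large. Take instantaneous entry, and let $\Omega$ be the indicator of $S>J$, regarded as a limit of steep sigmoids. Equation (4.6) gives

$$g_0(s)=\min\{s,\ -\beta\ln(1-e^{-s/\beta})\}.$$

With the TA values of $a$, $b$, and $\beta$, at 2 Hz, the limiting time above threshold per spike is:

- 17 ms for the regular train;
- 51 ms on average for chaos, for every $B>2$;
- 74 ms for two blocks of periods $\beta\ln2\approx139$ ms and 900 ms, which is the maximum.

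Theorem 2(i) suggests an experimental test. For weak plasticity, plot the LTP produced by regular trains of a fixed spike number against their period. Within the stated errors, no patterned train with intervals in the same range can lie above the concave envelope of this plot at its mean interval. A clear violation would exclude every model of the form (2.1), whatever its plasticity rule.

Several limitations remain. The proofs require a single calcium decay constant and entry that ends before the next spike. The constants have not been evaluated, so (4.8) is an asymptotic statement and does not give the size of the gap at the 200 spikes used by TA. For nonseparable rules outside Theorem 2(ii) and (iii), the maximum at finite $\Lambda$ is characterized by the scalar problem (4.1), without a closed form. Extending the analysis to several calcium time scales and to interacting synapses is the natural next problem.

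## References

1. M. Tsukada et al.: Biol. Cybern. **70** (1994) 495.
2. M. Tatsuno and Y. Aizawa: *Theory for Characterization of Hippocampal Long-Term Potentiation Induced by Time-Structured Stimuli*, arXiv preprint (March 1997).
3. H. Matsuda, T. Aihara, M. Tsukada, M. Tatsuno and K. Aihara: Brain & Neural Networks **6** (1999) 117.
4. M. Migliore and P. Lansky: Biophys. J. **77** (1999) 1234.
5. A. Kumar and M. R. Mehta: Front. Comput. Neurosci. **5** (2011) 38.
6. M. Graupner and N. Brunel: Proc. Natl. Acad. Sci. USA **109** (2012) 3991.
7. K. Hata et al.: Sci. Rep. **10** (2020) 13974.
8. C. Gastaldi, S. P. Muscinelli and W. Gerstner: arXiv:1805.10116.
9. P. H. Brill and M. J. M. Posner: Oper. Res. **25** (1977) 662.
10. O. Jenkinson: *Ergodic optimization in dynamical systems*, arXiv:1712.02307.
11. V. Gaitsgory: SIAM J. Control Optim. **30** (1992) 1228.
12. J. Wang, W. Costello and J. E. Rubin: J. Math. Neurosci. **1** (2011) 3.
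13. M. Thaler: Israel J. Math. **46** (1983) 67; Ergodic Theory Dynam. Systems **22** (2002) 1289.
14. T. Sera and K. Yano: arXiv:1711.03260.
15. T. Akimoto: arXiv:0801.1382.
16. B. Hajek: Math. Oper. Res. **10** (1985) 543.
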